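\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}\Large
Energy cascade for the free rigid body\\ on the Hilbert--Schmidt ideal
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We study the Euler equation of the free rigid body on skew-symmetric Hilbert--Schmidt operators. If the mass operator has continuous spectrum, the energy of every motion leaves each finite set of modes in time average. If it has simple point spectrum and every eigenvalue is interior to the spectrum, the same holds for generic motions along a sequence of times. If the eigenvectors of its isolated eigenvalues of finite multiplicity span the space, the mean energies of the modes exist and depend continuously on the initial state exactly when the essential spectrum has zero logarithmic capacity. In that case generic motions have no cascade.

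\section{Introduction}

The free rigid body is the basic example of an Euler--Arnold equation \cite{Ar}, and its definition does not require finite dimension. Let $H$ be a real separable Hilbert space and $\oo$ the Lie algebra of skew-symmetric Hilbert--Schmidt operators on $H$. Identified with its dual, $\oo$ is a Banach Lie--Poisson space \cite{OR}. Fix a bounded symmetric \emph{mass operator} $J\ge c>0$. The angular momentum $M\in\oo$ and the angular velocity $\Omega\in\oo$ are related by $M=J\Omega+\Omega J$, and the energy $E=\|\Omega J^{1/2}\|_2^2$ generates the equation
\begin{equation}\label{euler}
\dot M=[M,\Omega]=[J,\Omega^2].
\end{equation}

In finite dimension (\ref{euler}) is integrable \cite{Man}, and its integrals come from a pencil of Poisson brackets \cite{Mag,Bo}. The integrals survive in infinite dimension, where there are two opposite expectations about the motion. Solutions of integrable equations are expected to lie on compact tori, as they do for the periodic KdV equation \cite{MT}; see the survey \cite{Su}. For the Euler--Arnold equation of a two-dimensional fluid, \v Sver\'ak conjectured that generic orbits are not precompact \cite{Sv}; see also \cite{DE}. In this paper we ask which behaviour occurs for (\ref{euler}).

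We say that a motion \emph{cascades along} $T_n\to\infty$ if
\begin{equation}\label{casc}
\frac1{T_n}\int_0^{T_n}\|\Omega(t)v\|^2\,dt\longrightarrow0\qquad\text{for all }v\in H .
\end{equation}
Since $E$ is conserved, a nonzero motion with this property has a non-precompact orbit. An eigenvalue of $J$ is \emph{discrete} if it is isolated and of finite multiplicity. We call $J$ \emph{discrete} if the eigenvectors of such eigenvalues span $H$. We write $\capa$ for logarithmic capacity, and ``generic'' refers to a dense $G_\delta$ subset of $\oo$. We prove the following.

\begin{enumerate}
\item[(A)] If $J$ has no eigenvalues, every motion cascades along every sequence.
\item[(B)] If $J$ has a basis of eigenvectors, and its eigenvalues are simple and interior to $\sigma(J)$, a generic motion cascades along some sequence.
\item[(C)] If $\capa\ess(J)=0$, the mean energy of each discrete eigenvalue exists for every motion and is continuous on $\oo$. If moreover $J$ is discrete, a generic motion stays near a compact set in time average.
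\item[(D)] If $J$ is discrete and $\capa\ess(J)>0$, the continuity in (C) fails.
\end{enumerate}

Statement (A) is a nonlinear version of the RAGE theorem of linear dynamics (see \cite{La}). Statement (B) has no linear counterpart, because the orbits of $e^{itJ}$ are then almost periodic. We know of no earlier results on the long-time behaviour of (\ref{euler}) in infinite dimension. The closest works are \cite{Ol}, which constructs integrable tops of infinite dimension, \cite{Iz}, which reads the stability of finite-dimensional tops from their spectral curves, and \cite{GG}, which proves generic growth of Sobolev norms for the integrable Szeg\H o equation. We borrow from the theory of Schr\"odinger operators the ideas of expressing mean values through a Floquet exponent \cite{JM} and of using its subharmonicity \cite{CS}. We make no claim about the fluid equation.

In Section 2 we obtain the integrals and prove (A). In Section 3 we attach to a motion a harmonic function on its spectral curve and prove (C). In Section 4 we estimate this function for perturbations by many small modes, which gives (B) and (D). Section 5 contains examples. The standard facts of potential theory that we use can be found in \cite{Ra}.

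\section{Integrals of motion and the continuous spectrum}

We extend all operators to the complexification of $H$. The map $X\mapsto JX+XJ$ has the bounded inverse $X\mapsto\int_0^\infty e^{-sJ}Xe^{-sJ}ds$, both on $\oo$ and on bounded operators. Thus (\ref{euler}) is a quadratic equation on $\oo$. It conserves $\|M\|_2$ and $E=\frac12\tr(M^*\Omega)$, so it defines a global continuous flow. A state supported in a closed $J$-invariant subspace remains supported there. A state is \emph{finite} if it is supported in the span of finitely many eigenvectors of $J$.

Put $A=J^2$ and, for $\lambda\ne0$ and $w\notin\sigma(A)$,
\[
L(\lambda)=A+\lambda^{-1}M,\qquad
\Delta_M(\lambda,w)=\det\nolimits_2\bigl(1+\lambda^{-1}(A-w)^{-1}M\bigr).
\]
The regularized determinant $\det_2(1+X)$ is continuous in $\|X\|_2$, is invariant under similarity, and vanishes exactly when $1+X$ is not invertible. It satisfies Carleman's inequality \cite[XI.6]{DS}
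\begin{equation}\label{carl}
|\det\nolimits_2(1+X)|\,\|(1+X)^{-1}\|\le \exp\tfrac12\bigl(1+\|X\|_2^2\bigr).
\end{equation}

The first part of the next statement is Manakov's Lax representation.

\begin{prop}\label{lax}
Along any motion $L(\lambda)$ evolves by conjugation with the solution of $\dot U=-(\Omega+\lambda J)U$, and $\Delta_M$ is constant.
\end{prop}
\pf
We have $[A,\Omega]=[J,M]$, which gives $\dot L=[L,\Omega+\lambda J]$. For $K=(A-w)^{-1}M$ the same identity gives $[J,K]=\Omega-(A-w)^{-1}\Omega(A-w)$. Hence
\[
[K,\Omega-JK]=[K,\Omega]+[J,K]K=(A-w)^{-1}[M,\Omega]=\dot K ,
\]
so $K(t)$ is similar to $K(0)$.
\qed

For $v\in H$ let $\mu_v$ be its spectral measure for $J$, and put $\omega_v(\eta)=\sup_a\mu_v([a,a+\eta))$.

\begin{prop}\label{rage}
For every motion and all $\eta,T>0$,
\begin{equation}\label{rate}
\frac1T\int_0^T\|\Omega(t)v\|^2dt\le\frac{3E}{c}\,\omega_v(\eta)+\frac{4\|M\|_2\|v\|}{\eta T}\,\omega_v(\eta)^{1/2}.
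\end{equation}
In particular, the left side tends to $0$ as $T\to\infty$ if $\mu_v$ has no atoms.
\end{prop}
\pf
Let $B=T^{-1}\int_0^T\Omega^*\Omega\,dt$. Then $B\ge0$ and $\tr B\le E/c$. Integrating (\ref{euler}) gives $\|[J,B]\|_2\le2\|M\|_2/T$. Let $P_k$ be the spectral projection of $J$ for $[k\eta,(k+1)\eta)$ and let $v_k=P_kv$. By positivity,
\[
\sum_{|k-l|\le1}|\langle Bv_l,v_k\rangle|\le3\sum_k\langle Bv_k,v_k\rangle\le3\,\omega_v(\eta)\tr B .
\]
The operator $X\mapsto[J,X]$ is self-adjoint for the Hilbert--Schmidt product. For $|k-l|\ge2$ its spectrum on the block $(k,l)$ has distance at least $(|k-l|-1)\eta$ from $0$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_{|k-l|\ge2}|\langle Bv_l,v_k\rangle|\le\frac{\|[J,B]\|_2}{\eta}
\Bigl(\sum_{|k-l|\ge2}\frac{\|v_k\|^2\|v_l\|^2}{(|k-l|-1)^2}\Bigr)^{1/2}.
\]
The sum in brackets is at most $4\|v\|^2\omega_v(\eta)$, which proves (\ref{rate}). If $\mu_v$ has no atoms, then $\omega_v(\eta)\to0$ as $\eta\to0$.
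\qed

This proves (A).

\section{Mean energies and harmonic functions on the spectral curve}

We define the spectral curve of $M$ by
\[
{\cal C}=\{(\lambda,w):\ \re\lambda>0,\ w\in\sigma(L(\lambda))\setminus\ess(A)\}.
\]
Since $M$ is compact and $\mathbb C\setminus\ess(A)$ is connected, each such $w$ is an isolated eigenvalue of finite algebraic multiplicity. Locally ${\cal C}$ is the zero set of a polynomial in $w$ with coefficients holomorphic in $\lambda$ \cite[Ch.~VII]{Ka}. A point $p$ is \emph{regular} if near it ${\cal C}$ is the graph of a holomorphic function $w(\lambda)$. The multiplicity $m(p)$ is locally constant at regular points, and the other points form a discrete set. Let $\widehat{\cal C}$ be the normalization of ${\cal C}$.

For a unit eigenvector $\psi$ we have $w=\langle A\psi,\psi\rangle+\lambda^{-1}\langle M\psi,\psi\rangle$, where $\langle M\psi,\psi\rangle$ is imaginary. Thus on ${\cal C}$
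\begin{equation}\label{num}
\operatorname{dist}\bigl(w,[c^2,\|A\|]\bigr)\le\|M\|/|\lambda|,\qquad w\notin(-\infty,0].
\end{equation}
In particular the principal root $\sqrt w$ is holomorphic on $\widehat{\cal C}$.

By an \emph{averaging scheme} for $M$ we mean a sequence $M_n\to M$ in $\oo$, time intervals $I_n$ with $|I_n|\to\infty$, and a free ultrafilter on $\mathbb N$. For a quantity $\varphi$ evaluated along the motions $M_n(t)$, we denote by $\av{\varphi}$ the limit of $|I_n|^{-1}\int_{I_n}\varphi\,dt$ along the ultrafilter.

\begin{prop}\label{harm}
Every averaging scheme defines a harmonic function $g$ on $\widehat{\cal C}$ such that $g$ and $\delta:=\re(\lambda\sqrt w)-g$ have the following properties.
\begin{enumerate}
\item[(i)] $0\le g\le\|J\|\re\lambda$ and $|\delta|\le C_*$, where $C_*$ depends only on $c$ and on upper bounds for $\|J\|$ and $\|M\|_2$.
\item[(ii)] Let $j$ be a discrete eigenvalue of $J$ with projection $P$. Then, as $\lambda\to+\infty$ outside a discrete set,
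\begin{equation}\label{tip}
\sum_p m(p)\,\delta(p)=\frac{\av{\|\Omega P\|_2^2}}{2j\lambda}+O(\lambda^{-2}).
\end{equation}
The sum is over the points $p=(\lambda,w)\in{\cal C}$ with $w$ in a fixed small neighbourhood of $j^2$.
\end{enumerate}
\end{prop}
\pf
\emph{Construction of $g$.} Let $(\lambda_0,w_0)$ be a regular point of multiplicity $m$. Choose a small circle $\Gamma$ around $w_0$, disjoint from $\sigma(A)$. Choose a small closed disc $D$ around $\lambda_0$ such that, for $\lambda\in D$, the point $w(\lambda)$ lies inside $\Gamma$ and no other point of $\sigma(L(\lambda))$ lies inside or on $\Gamma$. Then $\Delta_M$ has no zeros on $D\times\Gamma$.

By Proposition \ref{lax}, $|\Delta_{M_n(t)}|$ is bounded below on $D\times\Gamma$, uniformly in $t$ and in large $n$. By (\ref{carl}), the Riesz projections $\Pi_t(\lambda)$ of $A+\lambda^{-1}M_n(t)$ defined by $\Gamma$ are bounded uniformly in $t$, $\lambda\in D$ and large $n$. They have rank $m$ and are holomorphic in $\lambda$. Let $Q_t(\lambda)$ be the orthogonal projection onto the range $V_t$ of $\Pi_t(\lambda)$, and put
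\[
g_n(\lambda)=\frac{\re\lambda}{m|I_n|}\int_{I_n}\tr(Q_t(\lambda)J)\,dt .
\]

Write $I_n=[s,s']$, and let $U(\lambda)$ be the propagator of Proposition \ref{lax} from $s$ to $s'$. It maps $V_s$ onto $V_{s'}$. The logarithm of the norm of a transported vector of $\Lambda^mV_t$ has derivative
\[
-\re\tr\bigl(Q_t(\Omega+\lambda J)\bigr)=-\re\lambda\,\tr(Q_tJ).
\]
The projection $\Lambda^m\Pi_t$ has rank one, and its norm lies between $1$ and a constant. Therefore
\begin{align*}
-m|I_n|\,g_n&=\log\|\Lambda^m(U\Pi_s)\|+O(1),\\
m|I_n|\,g_n&=\log\|\Lambda^m(U^{-1}\Pi_{s'})\|+O(1).
\end{align*}
Both logarithms are subharmonic in $\lambda$. Hence $g_n$ differs by $O(|I_n|^{-1})$ from the Poisson integral of its values on $\partial D$.

Since $0\le g_n\le\|J\|\re\lambda$, the limit $g$ along the ultrafilter is harmonic and obeys the same bounds. It does not depend on $\Gamma$ and $D$. Being locally bounded, it extends from the regular points to $\widehat{\cal C}$.

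\emph{The bound for $\delta$.} The principal square root is an analytic function of an operator near $A$. Squaring its Taylor series, we find a constant $\lambda_*$ such that for $|\lambda|\ge\lambda_*$
\begin{equation}\label{root}
\sqrt{L}=J+\lambda^{-1}\Omega+\lambda^{-2}S+O(|\lambda|^{-3}),\qquad JS+SJ=-\Omega^2 .
\end{equation}
This is uniform in $n$ and $t$, and $\lambda_*$ and the error depend only on the data listed in (i). The number $\tr(Q_t\sqrt L)$ is the sum of the square roots of the eigenvalues inside $\Gamma$. It is independent of $t$ and tends to $m\sqrt{w(\lambda)}$ as $n\to\infty$. So $g-\re\lambda\,\re\sqrt w$ is bounded for $|\lambda|\ge\lambda_*$. By (\ref{num}), $\im\lambda\,\im\sqrt w$ is bounded there as well. For $|\lambda|\le\lambda_*$ both $g$ and $\lambda\sqrt w$ are bounded, again by (\ref{num}). This proves (i).

\emph{The expansion.} Let $\lambda$ be large and real, and such that all points in the sum (\ref{tip}) are regular. Let $Q$ be the orthogonal projection onto the Riesz subspace of all eigenvalues near $j^2$. Then $\|Q-P\|=O(\lambda^{-1})$, uniformly in $n$ and $t$.

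This subspace is the direct sum of the spaces $V_t$ attached to the points $p$, whose projections are uniformly bounded. So its volume changes by the product of their volume factors, up to a bounded factor. This gives
\[
\sum_p m(p)g(p)=\lambda\av{\tr(QJ)} .
\]
Now use $\re\tr(Q\Omega)=0$ and $2j\tr(PS)=\|\Omega P\|_2^2$ in (\ref{root}):
\[
\tr(QJ)=\re\tr(Q\sqrt L)-\frac{\|\Omega P\|_2^2}{2j\lambda^2}+O(\lambda^{-3}).
\]
Since $\tr(Q\sqrt L)$ tends to $\sum_pm(p)\sqrt{w(p)}$, averaging gives (\ref{tip}).
\qed

When the essential spectrum is small, the bounds in (i) determine $g$.

\begin{prop}\label{erg}
Suppose that $\ess(J)$ is empty or has zero capacity. Let $j$ be a discrete eigenvalue with projection $P_j$. For every $M\in\oo$ the mean energy
\[
{\cal E}_j(M)=\lim_{|I|\to\infty}\frac1{|I|}\int_Ij\,\|\Omega(t)P_j\|_2^2\,dt
\]
exists, the limit being taken over all time intervals $I$. It depends only on the spectral curve of $M$ with its multiplicities, and it is continuous on $\oo$.
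\end{prop}
\pf
Let $g$ and $g'$ come from two averaging schemes whose limit states have the same curve. By Proposition \ref{harm}, the harmonic function $h=g-g'$ is bounded and $|h|\le\|J\|\re\lambda$.

The compact set $\ess(A)$ has zero capacity. By Evans' theorem it carries a probability measure whose potential $e(w)=\int\log|w-s|^{-1}d\mu(s)$ tends to $+\infty$ as $w\to\ess(A)$. If the set is empty, put $e=0$. We have $|1+\lambda^{-1}|\ge\max(1,|\lambda|^{-1})$ for $\re\lambda>0$. By (\ref{num}) there is therefore a constant $C$ such that the harmonic function
\[
\rho=e(w)+\log|1+\lambda^{-1}|+\log|1+\lambda|+C
\]
satisfies $\rho\ge\log|1+\lambda|\ge0$ on $\widehat{\cal C}$.

Let $\varepsilon,\eta>0$. On the set $\{h-\varepsilon\rho\ge\eta\}$ the function $\re\lambda$ is bounded below and $\rho$ is bounded above. So $\lambda$ and $w$ are bounded there, and $w$ stays away from $\ess(A)$. The set is thus compact. If it were nonempty, $h-\varepsilon\rho$ would attain a positive maximum and be constant on a component of $\widehat{\cal C}$. That component would be compact, which is impossible because $\lambda$ is a nonconstant holomorphic function on it. Hence $h\le0$, and by symmetry $h=0$.

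By (\ref{tip}), $\av{\|\Omega P_j\|_2^2}$ depends only on the curve and its multiplicities. The schemes with $M_n=M$ show that the limit exists. Given $M_n\to M$, choose $I_n$ so long that the mean over $I_n$ is within $1/n$ of ${\cal E}_j(M_n)$. This gives ${\cal E}_j(M_n)\to{\cal E}_j(M)$.
\qed

\begin{prop}\label{tight}
Let $J$ be discrete with $\capa\ess(J)=0$. For generic $M$ we have $\sum_j{\cal E}_j(M)=E(M)$. For such $M$ and every $\varepsilon>0$ there is an orthogonal projection $F$ of finite rank with
\[
\limsup_{|I|\to\infty}\frac1{|I|}\int_I\|\Omega-F\Omega F\|_2^2\,dt<\varepsilon .
\]
\end{prop}
\pf
Since $E=\sum_jj\|\Omega P_j\|_2^2$, the function $E-\sum_j{\cal E}_j$ is nonnegative. It is upper semicontinuous by Proposition \ref{erg}, and it vanishes on the dense set of finite states. Its zero set is therefore a dense $G_\delta$. Now take for $F$ a sufficiently long finite sum of the $P_j$ and use
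\[
\|\Omega-F\Omega F\|_2^2\le2\|\Omega(1-F)\|_2^2\le\frac2c\Bigl(E-\sum_{P_j\le F}j\|\Omega P_j\|_2^2\Bigr).
\]
\qed

Propositions \ref{erg} and \ref{tight} prove (C).

\section{Perturbations by many small modes}

In this section the constructions of Section 3 are applied only to finite states. We restrict $J$ to a finite-dimensional invariant subspace $H'$ carrying the state. By Proposition \ref{erg} and its proof, $\delta$ is then uniquely defined and $\av{\cdot}$ is the ordinary time average. By Proposition \ref{harm}(i),
\begin{equation}\label{bd}
\delta\to0\quad\text{as $(\lambda,w)$ tends to a point with } \re\lambda=0,\ w>0 .
\end{equation}
The idea is that each added mode creates a short interval of $w$ on which $\delta$ vanishes. Many such intervals have large capacity even when the perturbation is small.

We write $x\wedge y$ for the operator $u\mapsto\langle u,y\rangle x-\langle u,x\rangle y$.

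\begin{prop}\label{gen}
Suppose that $H$ has an orthonormal basis $e_1,e_2,\dots$ of eigenvectors of $J$, and that every eigenvalue is simple and is an interior point of $\sigma(J)$. Then a generic motion cascades along some sequence $T_n\to\infty$.
\end{prop}
\pf
Let $M_0$ be supported in $H_0=\operatorname{span}(e_1,\dots,e_n)$. We show that there are finite states arbitrarily near $M_0$ for which $\sum_{k\le n}\av{\|\Omega e_k\|^2}$ is arbitrarily small. This suffices. Indeed, it shows that the open sets
\[
\Bigl\{M:\ \frac1T\int_0^T\sum_{k\le N}\|\Omega(t)e_k\|^2dt<\frac1N\ \text{ for some }T>N\Bigr\}
\]
are dense, and (\ref{casc}) holds along a sequence for every $M$ in their intersection.

\emph{The perturbation.} Write $Ae_k=a_ke_k$ and $A_0=A|_{H_0}$. Fix $R>0$ so that the intervals $[a_k-R,a_k+R]$, $k\le n$, are disjoint and contained in $\sigma(A)$. Since $\langle M_0e_k,e_k\rangle=0$, there are $z_1,C_0>0$ with the following property. For $|z|\le z_1$ the matrix $A_0+zM_0$ has exactly one eigenvalue in $|w-a_k|\le R$, and it lies within $C_0|z|^2$ of $a_k$.

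Fix $0<r<R/4$ so small that $z_0:=(r/4C_0)^{1/2}\le z_1$. Let $Y$ be the union of the $2n$ real segments $r\le|w-a_k|\le R$. Divide each segment into $m$ equal parts, and let $x_i$ be the midpoints of all the parts. Below $o(1)$ refers to $m\to\infty$ with $r$ fixed.

The eigenvalues of $A$ are dense in $Y$. So we can choose distinct eigenvalues $b_{ik}$, $k\le n$, with unit eigenvectors $f_{ik}\perp H_0$, such that uniformly in $i$ and $k$
\[
b_{ik}-x_i=\frac{(1+o(1))\,m^{-6}}{k\,(a_k-x_i)} .
\]
Put
\[
M_m=M_0+m^{-3/2}\sum_{i,k}e_k\wedge f_{ik},\qquad F_k(w)=m^{-3}\sum_i\frac1{b_{ik}-w},
\]
and let $H'$ be spanned by $H_0$ and the $f_{ik}$. Then $M_m\to M_0$. Taking the Schur complement, we see that away from $w=b_{ik}$ the curve of $M_m$ is
\begin{equation}\label{schur}
\det\bigl(A_0-w+\lambda^{-1}M_0+\lambda^{-2}\operatorname{diag}F_k(w)\bigr)=0 .
\end{equation}

Let $w$ be real with $|w-x_i|\le m^{-7}$. The terms of $F_k$ with index different from $i$ contribute $O(m^{-1})$, so
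\[
F_k(w)=(1+o(1))\,m^3k\,(a_k-w).
\]
Hence the $2n$ roots $\lambda$ of (\ref{schur}) are simple and equal to $\pm m^{3/2}(\sqrt{-k}+o(1))$. Taking adjoints shows that the set of roots is invariant under $\lambda\mapsto-\bar\lambda$. So all roots are imaginary. Thus, for large $m$, the curve has no points over the set
\[
Y_m=\bigcup_i\,[x_i-m^{-7},x_i+m^{-7}].
\]

\emph{A subharmonic function.} For $\re w>0$ let $W_m(w)$ be the maximum of $0$ and the values of $\delta$ at the points of the curve over $w$. Outside a finite set of $w$, the roots of (\ref{schur}) are locally holomorphic functions of $w$. A nonzero root can be imaginary only for real $w$, because $L(\lambda)$ is then self-adjoint. By (\ref{bd}), $W_m$ is therefore continuous and subharmonic outside a finite set. Since $0\le W_m\le C_*$, it extends subharmonically across that set, and we use this extension. It vanishes almost everywhere on $Y_m$.

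Let $\nu_m$ and $\nu$ be the normalized Lebesgue measures on $Y_m$ and $Y$. Then $\nu_m\to\nu$ weakly. Comparing them on each of the parts of $Y$ shows that their logarithmic potentials differ by $O(m^{-1}\log m)$, uniformly in the plane. On a fixed neighbourhood of $Y$ the Riesz decomposition reads
\[
W_m(w)=\int\log|w-s|\,d\mu_m(s)+h_m(w).
\]
The masses of $\mu_m$ and the harmonic functions $h_m$ are bounded independently of $m$, because $0\le W_m\le C_*$. By Fubini's theorem,
\begin{equation}\label{L1}
\int W_m\,d\nu=\int W_m\,d(\nu-\nu_m)\longrightarrow0 .
\end{equation}

Put $w=a_k+\frac r2(\zeta+\zeta^{-1})$ on the half-annulus $\im\zeta>0$, $r/R<|\zeta|<R/r$. Its real boundary is mapped into $Y$. The disc $|w-a_k|\le r/2$ corresponds to a fixed compact subset of $\{\im\zeta>0,\ \frac12<|\zeta|<2\}$. Seen from this subset, the two semicircles have harmonic measure $O(r/R)$, and harmonic measure on the real boundary has bounded density. Together with (\ref{L1}) this gives
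\begin{equation}\label{small}
W_m(w)\le C\,r/R+o(1)\qquad\text{for }|w-a_k|\le r/2,
\end{equation}
with $C$ independent of $r$ and $m$.

\emph{The branch through $a_k$.} All the functions $F_l$ tend to $0$ uniformly on $|w-a_k|\le r/2$. Apply Rouch\'e's theorem to (\ref{schur}) with $z=1/\lambda$. For large $m$ and $|z|\le z_0$, the matrix $(A+zM_m)|_{H'}$ has exactly one eigenvalue $w(z)$ in this disc. It is simple and holomorphic in $z$.

The function $h(z)=\delta(1/z,w(z))$ is bounded and harmonic on the half-disc $\re z>0$, $|z|<z_0$. By (\ref{bd}) it vanishes on the diameter, except possibly at $0$. If $w(z)$ is not constant, then $h(z)\le W_m(w(z))$, so $h$ obeys the bound (\ref{small}). If $w(z)$ is constant, the curve contains the whole half-plane $w=a_k$. On it $\delta$ is bounded and harmonic with zero boundary values, so $h=0$.

In both cases $h(z)\le C'(r/R+o(1))\,z/z_0$ for small real $z>0$. By (\ref{tip}),
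\[
\av{\|\Omega e_k\|^2}=2\sqrt{a_k}\,\lim_{z\downarrow0}\frac{h(z)}z\le C''\sqrt r+o(1),
\]
where $C''$ does not depend on $r$ or $m$. Choosing first $r$ small and then $m$ large completes the proof.
\qed

This proves (B). The last statement proves (D).

\begin{prop}\label{sharp}
Let $J$ be discrete with $\capa\ess(J)>0$. Then there are a discrete eigenvalue $j$ and finite states $M_m\to M_0$, with $M_0$ finite, such that
\[
\limsup_{m\to\infty}{\cal E}_j(M_m)<{\cal E}_j(M_0).
\]
\end{prop}
\pf
The eigenvalues of $A$ are dense in $\sigma(A)$. We can therefore choose eigenvalues $a_1<a_2$ with unit eigenvectors $e_1,e_2$, a compact interval $I\subset(a_1,a_2)$, and a compact set $K\subset\ess(A)$ of capacity $\kappa>0$ in the interior of $I$.

Every monic polynomial of degree $m-1$ has maximum modulus at least $\kappa^{m-1}$ on $K$. Hence Fekete points $b_1,\dots,b_m$ of $K$ satisfy $\prod_{l\ne i}|b_i-b_l|\ge\kappa^{m-1}$ for each $i$. Moving them by less than $1/m$, we get eigenvalues $b_i$ of $A$ with
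\begin{equation}\label{fek}
\prod_{l\ne i}|b_i-b_l|\ge(\kappa/2)^{m-1},\qquad i=1,\dots,m .
\end{equation}
Their least mutual distance $d$ is then at least $e^{-Cm}$. Let $f_i$ be unit eigenvectors for the $b_i$, and put
\[
M_0=e_1\wedge e_2,\qquad M_m=e_1\wedge\Bigl(e_2+\frac1m\sum_if_i\Bigr).
\]
Then $M_m\to M_0$. On the span of $e_1$, $e_2$ and the $f_i$, the curve of $M_m$ is
\[
\lambda^2=\frac{F_m(w)}{w-a_1},\qquad F_m(w)=\frac1{a_2-w}+\frac1{m^2}\sum_i\frac1{b_i-w}.
\]
For $M_0$ the same holds with $F_0=(a_2-w)^{-1}$.

These curves are the graphs of holomorphic functions $\lambda_0$ and $\lambda_m$ over the domains
\[
D_0=\mathbb C\setminus\bigl((-\infty,a_1]\cup[a_2,\infty)\bigr),\qquad D_m=D_0\setminus Y_m,
\]
where $Y_m$ is the closure of $\{w\in(a_1,a_2):F_m(w)\le0\}$. This is a finite union of intervals, contained in $I$ for large $m$.

For $b_i<w\le b_i+\ell$ with $\ell\le d/2$ we have
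\[
F_m(w)\le C+\frac2{md}-\frac1{m^2\ell}.
\]
So $Y_m$ contains the intervals $[b_i,b_i+\ell]$ with $\ell=d/(C'm^2)$. By (\ref{fek}), the normalized Lebesgue measure on their union has logarithmic energy at most
\[
|\log(4/\kappa)|+m^{-1}\bigl(\log\ell^{-1}+\tfrac32\bigr),
\]
which is bounded. Hence $\capa Y_m$ is bounded below by a positive constant.

Regard $\delta$ as a bounded harmonic function $\delta_m$ on $D_m$, and as $\delta_0$ on $D_0$. By (\ref{bd}), its boundary values on the positive axis are zero, apart from finitely many points. As $w$ tends to $s<0$ from above, $\lambda_m^2$ tends to a negative number from below. The boundary value at $s$ is therefore $|s|^{1/2}|\lambda_m(s)|$, and it is the same from the other side. Moreover
\[
|\lambda_m(s)|\le(1+C/m)|\lambda_0(s)|\qquad\text{for all }s<0 .
\]
The boundary values of $\delta_0$ are nonnegative and not all zero, so $\delta_0\ge c_1>0$ on $I$.

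The Green function of $D_0$ with pole at $s\in I$ is
\[
G(w,s)=\log\Bigl|\frac{\zeta(w)+\zeta(s)}{\zeta(w)-\zeta(s)}\Bigr|,\qquad \zeta(w)=\sqrt{\frac{w-a_1}{a_2-w}} .
\]
Let $u_m$ be the Green potential of the equilibrium measure of $Y_m$. By Frostman's theorem and the bound on $\capa Y_m$, we have $u_m\le C_1$ on $I$, independently of $m$. Also $u_m(w)\ge c_2\sqrt{w-a_1}$ for real $w>a_1$ near $a_1$, independently of $m$. The maximum principle for bounded harmonic functions, which allows finitely many exceptional boundary points, gives
\[
\delta_m\le(1+C/m)\,\delta_0-(c_1/C_1)\,u_m\qquad\text{on }D_m .
\]

Multiply by $\lambda_m(w)$ and let $w\downarrow a_1$. Then $\lambda_m(w)\sqrt{w-a_1}\to F_m(a_1)^{1/2}$, and $F_m(a_1)\to F_0(a_1)>0$ as $m\to\infty$. By (\ref{tip}), with $j=\sqrt{a_1}$,
\[
\limsup_{m\to\infty}{\cal E}_j(M_m)\le{\cal E}_j(M_0)-2j^2\,\frac{c_1c_2}{C_1}\,F_0(a_1)^{1/2}.
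\]
\qed

\section{Examples}

\subsubsection*{1. Finite dimension}

For $\dim H<\infty$ and any $J$, Proposition \ref{erg} shows that the mean energies exist for all motions, including those on singular levels. They are continuous functions of the initial state and are determined by Manakov's spectral curve.

For the plane rotation $\Omega=\omega\,e_1\wedge e_2$ with $Je_k=j_ke_k$ and $j_1<j_2$, a direct computation gives
\[
\lambda^2=\frac{\omega^2(j_1+j_2)^2}{(w-j_1^2)(j_2^2-w)},\qquad
\delta=\re\frac{\lambda(\sqrt w-j_1)(j_2-\sqrt w)}{j_1+j_2}.
\]
Thus $\lambda\delta\to\omega^2/(2j_1)$ as $w\downarrow j_1^2$, in agreement with (\ref{tip}). For $j_1<\sqrt w<j_2$, the number $\delta$ is the growth rate of a small perturbation along a third axis of mass $\sqrt w$.

\subsubsection*{2. Spectrum filling an interval}

Let $S$ be the shift on $\ell^2(\mathbb N)$ and $J=3+S+S^*$. The spectral measure of each basis vector $v$ has bounded density. Taking $\eta=T^{-2/3}$ in (\ref{rate}), we obtain for every motion
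\[
\frac1T\int_0^T\|\Omega(t) v\|^2dt=O(T^{-2/3}).
\]

Let instead $J$ be diagonal, with entries enumerating the rational numbers in $(1,2)$. The finite states are then dense and have precompact orbits. Nevertheless, by Proposition \ref{gen}, the orbit of a generic state is not precompact.

\subsubsection*{3. Discrete mass operators}

For $J=\operatorname{diag}(1+1/k)$ the essential spectrum is a single point, so Propositions \ref{erg} and \ref{tight} apply.

Next let the entries of $J$ be the midpoints of the gaps of a Cantor set $K\subset[1,2]$, so that $\ess(J)=K$. The middle-thirds set has zero measure but positive capacity, and the mean energies are discontinuous. If the $2^n$ intervals of the $n$-th stage have length $e^{-2^n}$, then $\capa K=0$ and the mean energies are continuous.

Two questions remain open. In the setting of Proposition \ref{tight} we have proved compactness only in time average, and we do not know whether generic orbits are precompact or almost periodic. We also do not know the generic behaviour for a discrete $J$ whose essential spectrum has positive capacity.

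\end{document}
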